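\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\def\dR{{\mathrm{dR}}}
\def\rig{{\mathrm{rig}}}
\def\syn{{\mathrm{syn}}}
\def\reg{{\mathrm{reg}}}
\def\Fil{{\mathrm{Fil}}}
\def\Ext{{\mathrm{Ext}}}
\def\gp{{\mathrm{gp}}}
\def\dlog{\operatorname{dlog}}
\def\Spec{\operatorname{Spec}}
\def\FilFMIC{{\mathrm{Fil}\text{-}F\text{-}\mathrm{MIC}}}
\def\O{{\mathscr O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\bP{{\mathbb P}}
\def\bJ{{\mathbf J}}
\def\bO{{\mathbf O}}
\def\ot{\otimes}
\def\op{\oplus}
\def\lra{\longrightarrow}
\def\ve{\varepsilon}
\def\wh#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}
\def\ol#1{\overline{#1}}

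\begin{document}
\title{Milnor symbols and syntomic regulators via differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asakura and Miyatani attached extensions of filtered $F$-isocrystals to Milnor
symbols, computed them, and compared them with log syntomic symbols. We give a
short proof of their theorem. The extension is written down from a pair of
differential forms, and the comparison follows by restricting one cocycle along
two sections. We also reprove their hypergeometric formula for the regulator of
an elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to give a simpler proof of the main theorem of Asakura
and Miyatani \cite{AM}, on which their deformation method for syntomic regulators
rests.

\medskip

Let $W$ be the Witt ring of a perfect field $k$ of characteristic $p>0$, and
$K=W[1/p]$. Let $U=\Spec A\to S=\Spec B$ be a smooth morphism of smooth affine
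$W$-schemes with a good compactification, whose relative de Rham and rigid
cohomologies agree (Setting \ref{set1}). For a Frobenius $\varphi$ on $A^\dag$ and
$h_0,\ldots,h_n\in A^\times$, put
\begin{equation}\label{abl}
\alpha_i=\dlog h_i,\qquad \beta_i=p^{-1}\dlog\varphi(h_i),\qquad
l_i=p^{-1}\log\big(h_i^p/\varphi(h_i)\big),
\end{equation}
\begin{equation}\label{theta}
\theta_\varphi(h_0,\ldots,h_n)=\sum_{i=0}^n(-1)^i\,l_i\,
\beta_0\cdots\beta_{i-1}\,\alpha_{i+1}\cdots\alpha_n .
\end{equation}
An extension $M$ of $\O_S$ by $H^n(U/S)(n+1)$ in the category $\FilFMIC(S)$ of
filtered $F$-isocrystals has a unique element $e\in\Fil^0M_\dR$ above $1$. The
theorem in question is \cite[Theorems 2.23, 2.25, 3.7]{AM}.

\begin{thm}[Theorems \ref{symbol-thm} and \ref{comp-thm}]\label{main}
Suppose $\Fil^{n+1}H^{n+1}_\dR(U_K/S_K)=0$.
\begin{enumerate}
\item There is a unique homomorphism
\[
[-]_{U/S}\colon K^M_{n+1}(A)\lra\Ext^1_{\FilFMIC(S)}(\O_S,H^n(U/S)(n+1))
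\]
such that, for all compatible Frobenii $\sigma$ on $B^\dag$ and $\varphi$ on
$A^\dag$, the image of $\{h_0,\ldots,h_n\}$ satisfies
\[
\nabla e=(-1)^n[\alpha_0\cdots\alpha_n],\qquad
(1-\Phi)e=(-1)^n[\theta_\varphi(h_0,\ldots,h_n)].
\]
\item Suppose that $n<p-1$ and that $U/S$ is the open part of a projective log
smooth family as in Setting \ref{set2}. Then the log syntomic symbol of
$\xi\in K^M_{n+1}(A)$ determines the same element of
$\wh B_K\ot H^n_\dR(U_K/S_K)$ as the class $(-1)^n(1-\Phi)e$ of $[\xi]_{U/S}$.
\end{enumerate}
\end{thm}

We also prove the application which is displayed as \cite[Theorem 1.1]{AM}.

\begin{thm}[Corollary \ref{ell-cor}]\label{main2}
Let $p\geq5$, $k=\ol{\mathbb F}_p$, and $a\in W$ with $a\not\equiv0,1\bmod p$. On the
elliptic curve $y^2=x^3+(3x+4-4a)^2$, the syntomic regulator of
\[
\left\{\frac{y-3x-4+4a}{-8(1-a)},\ \frac{y+3x+4-4a}{8(1-a)}\right\}
\]
is $-\ve_1(a)\,dx/y-\ve_2(a)\,xdx/y$, where
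$\ve_1,\ve_2\in W[t,(1-t)^{-1}]^\dag_K$ are given in terms of
${}_2F_1(\frac13,\frac23;1;t)$ by Theorem \ref{ell-thm}.
\end{thm}

The signs here are those of \cite[Corollary 4.9]{AM}; the introduction of
\cite{AM} omits them.

\medskip

In \cite{AM} the extension is the cohomology of a complex of logarithm objects.
Its filtration comes from mixed Hodge modules, the Steinberg relation from Yoneda
$2$-extensions and a dilogarithm object, and the formulas in (1) from a further
calculation. We take the formulas as the definition. The Katz--Oda description of
the Gauss--Manin connection shows at once that they define an extension, and the
Steinberg relation becomes the exactness of one $1$-form.

Part (2) is the more delicate one. It is not enough to restrict to the formal
completion of $U$, since the map from rigid to crystalline cohomology of an affine
variety need not be injective \cite{CD}. The proof in \cite{AM} passes through
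Besser's rigid syntomic cohomology, Shiho's comparison of log crystalline and rigid
cohomology, and two period maps to $p$-adic \'etale cohomology. General
comparisons of syntomic theories are found in \cite[Appendix]{EN} and \cite{EY}.
Our proof of (2) uses none of these. We embed the compactification in a toric
scheme on which the $h_i$ become monomials, so that the syntomic symbol is a single
logarithmic form. The divided power Poincar\'e lemma and the estimate
$\mathrm{ord}_p(p^m/m!)\geq m/2$ for odd $p$ then give the result. For Theorem
\ref{main2}, a calculation at the node of a cubic replaces the degenerating abelian
schemes and the simplicial syntomic cohomology of \cite{AM}.

\medskip

We close with the sources of the ingredients. The form \eqref{theta} is Kato's
product of syntomic cocycles \cite{Ka1,Ka2}. The description of extensions by
cocycles is standard (cf.\ \cite{Ban}), and the overconvergent dilogarithm is
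Coleman's \cite{Co}. Comparing two liftings on a divided power envelope is the basic
device of crystalline cohomology \cite{BO}. The estimate in Lemma \ref{red} follows
Kedlaya \cite{Ke}. From \cite{AM} we keep two ideas: the reduction of (2) to
Teichm\"uller points, and the differential equation with initial value on the
singular fibre. No result of \cite{AM} is used.

\subsection*{Notation.}
Numbers in \cite{AM} refer to the arXiv version. Section 2 of \cite{AM} is written
over a complete discrete valuation ring $V$ with an endomorphism congruent to
$x^p$ modulo $pV$. This endomorphism sends a uniformizer $\varpi$ to a uniformizer
in $(\varpi^p,p)$, so $V=W$ and we lose nothing.

For a finitely generated $W$-algebra $C$, we write $\wh C$ for the $p$-adic
completion and $C^\dag$ for the weak completion. A subscript $K$ means $\ot_WK$.
Differentials of completed rings are continuous, and we usually omit $\wedge$. A
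\emph{Frobenius} is a lifting of the $p$-th power map compatible with the Frobenius
$F_W$ of $W$.

We use Artin approximation for $C^\dag$ \cite[\S2.4]{vdP}: a finite system of
polynomial equations over $C^\dag$ which is solvable in $\wh C$ is solvable in
$C^\dag$. With formal smoothness it gives the following.
\begin{itemize}
\item[(L)] If $A$ is smooth over $B$, if $C^\dag$ is a $B$-algebra, and if
$b\in pC^\dag$, then every $B$-homomorphism $A\to C^\dag/(b)$ lifts to $C^\dag$.
\end{itemize}
Throughout, $n\geq0$ and $r=n+1$.

\section{Filtered $F$-isocrystals and Milnor symbols}

\subsection{Extensions of filtered $F$-isocrystals}
Let $S=\Spec B$ be smooth over $W$, and $\sigma$ a Frobenius on $B^\dag$. An object
$H$ of $\FilFMIC(S,\sigma)$ consists of
\begin{itemize}
\item a finite projective $B_K$-module $H_\dR$ with an integrable connection
$\nabla$,
\item a finite filtration with projective graded pieces such that
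$\nabla\Fil^i\subset\Omega^1_{B_K}\ot\Fil^{i-1}$,
\item a horizontal isomorphism $\Phi\colon\sigma^*H_\rig\to H_\rig$, where
$H_\rig=B^\dag_K\ot H_\dR$.
\end{itemize}
Exact sequences are required to be exact on each $\Fil^i$. The twist $H(r)$ has
filtration $\Fil^{\bullet+r}$ and Frobenius $p^{-r}\Phi$. The connection on $H_\rig$
is overconvergent \cite[8.3.10]{LS}. Its Taylor isomorphism
$\sigma_0^*H_\rig\cong\sigma_1^*H_\rig$ identifies the categories for two Frobenii
$\sigma_0,\sigma_1$, and one writes $\FilFMIC(S)$ for either.

\begin{lem}\label{ext}
If $\Fil^0H_\dR=0$, then $\Ext^1(\O_S,H)$ is the group of pairs
\[
(\mu,x)\in(\Omega^1_{B_K}\ot\Fil^{-1}H_\dR)\op H_\rig
\quad\text{with}\quad \nabla\mu=0,\quad\nabla x=(1-\Phi)\mu .
\]
\end{lem}
\begin{proof}
An extension is uniquely of the form $H_\dR\op B_Ke$ as a filtered module, with
$e\in\Fil^0$ above $1$. It is determined by $\mu=\nabla e$ and $x=(1-\Phi)e$. The
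two equations say that $\nabla$ is integrable and that $\Phi$ is horizontal. Baer sum
adds the pairs.
\end{proof}

\subsection{Relative cohomology}
\begin{sett}\label{set1}
Let $X\to S$ be projective and smooth, and $D\subset X$ a relative simple normal
crossing divisor (NCD) with affine complement $U=\Spec A$. We assume that
\begin{equation}\label{qis}
B^\dag_K\ot_{B_K}\Omega^\bullet_{A_K/B_K}\lra\Omega^\bullet_{A^\dag_K/B^\dag_K}
\end{equation}
is a quasi-isomorphism.
\end{sett}

This is the comparison hypothesis of \cite[Assumption 2.20]{AM} in
Monsky--Washnitzer terms. Indeed, the relative rigid cohomology sheaves are assumed
coherent there, and coherent $j^\dag\O$-modules on affine varieties are acyclic, so
the right hand side computes $H^\bullet_\rig(U_k/S_k)$.

By (L) there is a Frobenius $\varphi$ on $A^\dag$ over $\sigma$. The object
$H^n(U/S)$ is $H^n_\dR(U_K/S_K)$ with the Gauss--Manin connection, the Hodge
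filtration and $\Phi=\varphi^*$. We need two standard facts about it. Write
$\omega^\bullet$ for forms with logarithmic poles along $D$. By \cite[3.2.13]{De},
\begin{equation}\label{hodge}
\Fil^iH^i_\dR(U_K/S_K)=\Gamma(X_K,\omega^i_{X/S}),\qquad
\Fil^{i+1}H^i_\dR(U_K/S_K)=0 .
\end{equation}
Next, filter the absolute de Rham complex by
$L^i=\Omega^i_B\wedge\Omega_A^{\bullet-i}$. The resulting spectral sequence has
$E_1^{i,n}=\Omega^i_{B_K}\ot H^n_\dR(U_K/S_K)$ and $d_1=\nabla$ \cite{KO}. The same
holds after weak completion.

\subsection{The Steinberg relation}
Let $\alpha_i,\beta_i$ be any closed $1$-forms and $l_i$ functions with
$dl_i=\alpha_i-\beta_i$, for instance those in \eqref{abl}. If $\theta$ is the sum
\eqref{theta}, then $d\theta$ telescopes:
\begin{equation}\label{tele}
d\theta=\alpha_0\cdots\alpha_n-\beta_0\cdots\beta_n .
\end{equation}

Put $v=(1-T)^{-1}$. The function
\[
\ln_1^{(p)}(T)=p^{-1}\log\frac{1-T^p}{(1-T)^p}
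=p^{-1}\log\big(v^p-(v-1)^p\big)\in\Z_p[v]^\dag
\]
vanishes at $v=0,1$, and $dT/T=dv/(v^2-v)$. Hence $\ln^{(p)}_1(T)\,dT/T$ has a
primitive in $\Q\ot\Z_p[v]^\dag$. The primitive vanishing at $T=0$ is denoted by
$\ln_2^{(p)}(T)$; its expansion there is $\sum_{p\nmid m}T^m/m^2$.

\begin{lem}\label{steinberg}
If $f,1-f\in A^\times$, then there is $g\in A^\dag_K$ such that
\begin{equation}\label{st}
\theta_\varphi(f,1-f)=d\Big(\ln_2^{(p)}(f)+(\varphi(f)-f^p)\,g\Big).
\end{equation}
Moreover $\theta_\varphi$ induces a homomorphism
$K^M_r(A)\to\Omega^n_{A^\dag_K}/d\Omega^{n-1}_{A^\dag_K}$, and
\begin{equation}\label{dtheta}
d\theta_\varphi(\xi)=(1-p^{-r}\varphi^*)\dlog\xi,\qquad
\dlog\{h_0,\ldots,h_n\}:=\alpha_0\cdots\alpha_n .
\end{equation}
\end{lem}
\begin{proof}
Over $W[T,(T-T^2)^{-1},\Delta]^\dag$, form $\theta(T,1-T)$ with the substitution
$T\mapsto T^p+p\Delta$ in place of $\varphi$. This $1$-form is closed by
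\eqref{tele}, and its restriction to $\Delta=0$ is $d\ln_2^{(p)}(T)$. Termwise
integration in $\Delta$ shows that it equals $d(\ln_2^{(p)}(T)+\Delta G)$ for an
overconvergent function $G$. Setting $T=f$ and $\Delta=(\varphi(f)-f^p)/p$ gives
\eqref{st}. For $(h_0,h_1)=(f,-f)$ we have $l_0=l_1$, and hence
$\theta_\varphi(f,-f)=l_0\,dl_0=d(l_0^2/2)$.

The form $\theta_\varphi$ is additive in each argument. If $h_{i+1}=1-h_i$ or
$h_{i+1}=-h_i$, then $\alpha_i\alpha_{i+1}=\beta_i\beta_{i+1}=0$, so
\[
\theta_\varphi(h_0,\ldots,h_n)=(-1)^i\beta_0\cdots\beta_{i-1}\,
\theta_\varphi(h_i,h_{i+1})\,\alpha_{i+2}\cdots\alpha_n
\]
is exact. These relations between adjacent entries imply anticommutativity, and so
generate all the relations of $K^M_r(A)$. Finally \eqref{dtheta} is \eqref{tele}.
\end{proof}

\subsection{The symbol map and its explicit formula}
Let $K^M_r(A)_0$ be the kernel of $\dlog\colon K^M_r(A)\to\Omega^r_{A_K/B_K}$. By
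\eqref{hodge}, it is all of $K^M_r(A)$ when $\Fil^rH^r_\dR(U_K/S_K)=0$. We work
with this subgroup, as \cite{AM0} does for $K_2$, and drop the vanishing hypothesis.

\begin{thm}\label{symbol-thm}
There is a unique homomorphism
\[
[-]_{U/S}\colon K^M_r(A)_0\lra\Ext^1_{\FilFMIC(S)}(\O_S,H^n(U/S)(r))
\]
such that $[\xi]_{U/S}$ satisfies, for every compatible pair $(\sigma,\varphi)$,
\[
\nabla e=(-1)^n[\dlog\xi],\qquad
\reg^{(\sigma)}(\xi):=(1-\Phi)e=(-1)^n[\theta_\varphi(\xi)].
\]
\end{thm}
\begin{proof}
Fix $(\sigma,\varphi)$. The absolute form $\dlog\xi$ is closed and lies in $L^1$, so
it has a class in $E_1^{1,n}$ which is killed by $\nabla$. The form is logarithmic
on $X_K$, so this class lies in $\Omega^1_{B_K}\ot\Fil^n$. By \eqref{dtheta},
$d\theta_\varphi(\xi)\in L^1$. Hence $\theta_\varphi(\xi)$ has a class in
$H^n(U/S)_\rig$, and
\begin{equation}\label{ode}
\nabla[\theta_\varphi(\xi)]=(1-p^{-r}\varphi^*)[\dlog\xi].
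\end{equation}
Lemma \ref{ext} now gives a unique extension $M$ with the stated invariants, and $M$
is additive in $\xi$.

It remains to compare two pairs $(\sigma_0,\varphi_0)$ and $(\sigma_1,\varphi_1)$.
The maps $(1-\lambda)\sigma_0+\lambda\sigma_1$ and
$(1-\lambda)\varphi_0+\lambda\varphi_1$ are ring homomorphisms modulo
$p\lambda(1-\lambda)$. By (L) they lift to compatible homomorphisms
$\sigma_\lambda\colon B^\dag\to B[\lambda]^\dag$ and
$\varphi_\lambda\colon A^\dag\to A[\lambda]^\dag$. The above construction, applied to
$\varphi_\lambda$, gives a horizontal map
\[
\Phi_\lambda\colon\sigma_\lambda^*M_\rig\lra
H^n\big(\Omega^\bullet_{A[\lambda]^\dag_K/B[\lambda]^\dag_K}\big)\op B[\lambda]^\dag_K\,e
\]
which specializes to $\Phi_0$ and $\Phi_1$. For $m_0\in\sigma_0^*M_\rig$, the Taylor
isomorphism gives $m_\lambda\in\sigma_\lambda^*M_\rig$ killed by
$\partial/\partial\lambda$. Then $\Phi_\lambda(m_\lambda)$ is killed by
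$\partial/\partial\lambda$ too. Integrating a representative termwise from $0$ to
$1$, we get $\Phi_1(m_1)=\Phi_0(m_0)$. So the two pairs give the same extension in
$\FilFMIC(S)$.
\end{proof}

\begin{rem}
This is the map defined in \cite{AM}. We do not need this fact, but their
verification can be restated briefly. They take the cohomology of a complex of forms
with coefficients in generators $e_i\in\Fil^{-i}$ and $f_i$ $(0\leq i\leq n)$, where
$f_{-1}=0$ and
\[
\partial(\mu e_i)=d\mu\,e_i+(-1)^{\deg\mu}\mu\,(\alpha_if_i+f_{i-1}),\qquad
\Phi e_i=p^{-i}(e_i-l_if_i).
\]
The object $H^n(U/S)(r)$ is embedded through $f_n$. Put
$e=\sum_i\alpha_0\cdots\alpha_{i-1}e_i\in\Fil^0$ and
$\theta_i=\theta_\varphi(h_0,\ldots,h_i)$. Since
$\theta_i=\theta_{i-1}\alpha_i+(-1)^il_i\beta_0\cdots\beta_{i-1}$, telescoping in
absolute forms gives
\[
\partial e=(-1)^n\alpha_0\cdots\alpha_nf_n,\qquad
(1-\Phi)e-\partial\textstyle\sum_{i\geq1}\theta_{i-1}e_i=(-1)^n\theta_nf_n .
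\]
By Lemma \ref{ext} the two extensions agree.
\end{rem}

\section{Comparison with the log syntomic symbol map}

\subsection{Log syntomic symbols}
\begin{sett}\label{set2}
Let $Q$ be a smooth affine $W$-scheme with a relative simple NCD $T$. Let
$f\colon Y\to Q$ be projective, with $Y$ smooth over $W$, and let $D_Y$ be a divisor
such that $D_Y\cup f^{-1}(T)$ is a relative simple NCD over $W$. Give $Q$ and $Y$ the
log structures of $T$ and $D_Y\cup f^{-1}(T)$. We assume the following.
\begin{itemize}
\item $f$ is log smooth, and $r<p$.
\item $S=Q\setminus T$, $X=f^{-1}(S)$ and $D=D_Y\cap X$ are as in Setting \ref{set1}.
\item The Frobenius $\sigma$ of $B^\dag$ is induced by a Frobenius of the log formal
scheme $\wh Q$.
\end{itemize}
\end{sett}

We recall the definition of log syntomic cohomology and its symbols from
\cite[Chapter I]{Ka2}, \cite[\S2.2]{Ts1} and \cite[\S2]{Ts2}. A subscript $m$ denotes
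reduction modulo $p^m$. Let $\iota\colon Y\to Z$ be an exact closed immersion into a
log smooth $Q$-scheme with a Frobenius $\varphi_Z$ over $\sigma$. Let $J_m^{[i]}$ be
the divided power ideals on the PD envelope of $Y_m$ in $Z_m$, and put
\[
\bJ_m=J_m^{[r-\bullet]}\ot\omega^\bullet_{Z/Q},\qquad
\bO_m=J_m^{[0]}\ot\omega^\bullet_{Z/Q}.
\]
\begin{itemize}
\item[(S1)] The maps $\iota^*\colon\bJ_m\to\omega^{\geq r}_{Y_m/Q_m}$ and
$\iota^*\colon\bO_m\to\omega^\bullet_{Y_m/Q_m}$ are quasi-isomorphisms. This is the
Poincar\'e lemma \cite[Corollary 1.11]{Ts2}.
\item[(S2)] The syntomic complex is $\bJ_m\op\bO_m[-1]$ with differential
$(\alpha,\beta)\mapsto(d\alpha,(1-\varphi_r)\alpha-d\beta)$, where $\varphi_r$ is the
divided Frobenius $p^{-r}\varphi_Z^*$.
\item[(S3)] If $h\in A^\times$ lifts to $\wt h\in\Gamma(Z,M_Z^\gp)$, its symbol is
the class of $(\dlog\wt h,\ p^{-1}\log(\wt h^p/\varphi_Z^*\wt h))$. Higher symbols are
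products, and $(\alpha,0)(\alpha',0)=(\alpha\alpha',0)$.
\end{itemize}
In the derived category these constructions do not depend on the embedding, and in
general one glues local embeddings. They are functorial in $Y/(Q,\sigma)$. We write
$[\xi]_\syn\in H^r_\syn(Y/(Q,\sigma),\Z_p(r))$ for the limit over $m$ of the symbols
of $\xi$. It is the image of the symbol formed over $(W,F_W)$.

By (S1) and (S2) there is an exact sequence
\[
0\lra H^n(Y_m,\omega^\bullet_{Y_m/Q_m})\xrightarrow{\beta\mapsto(0,\beta)}
H^r_\syn(Y/(Q,\sigma),\Z/p^m(r))\lra\Gamma(Y_m,\omega^r_{Y_m/Q_m}),
\]
whose last map sends the symbol of $\xi$ to $\dlog\xi$. Hence, for
$\xi\in K^M_r(A)_0$, the class $[\xi]_\syn$ comes from a unique element
\[
\rho(\xi)\in\varprojlim_mH^n(Y_m,\omega^\bullet_{Y_m/Q_m})
=\O(Q)^\wedge\ot_{\O(Q)}H^n(Y,\omega^\bullet_{Y/Q}).
\]
The equality is the theorem on formal functions.

\begin{thm}\label{comp-thm}
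In Setting \ref{set2}, let $\xi\in K^M_r(A)_0$. Then $\rho(\xi)$ and
$(-1)^n\reg^{(\sigma)}(\xi)$ have the same image in $\wh B_K\ot_{B_K}H^n_\dR(U_K/S_K)$.
\end{thm}

Under the vanishing hypothesis of \cite[Theorem 3.7]{AM}, the map
$\beta\mapsto(0,\beta)$ is bijective, and Theorem \ref{comp-thm} is the
$(-1)^n$-commutativity of the diagram there.

\subsection{The case $S=\Spec W$}
In this subsection $Q=S=\Spec W$ and $Y=X$.

\begin{lem}\label{toric}
Given finitely many $h_i\in A^\times$, there are an exact closed immersion
$\iota\colon X\to Z$ into a log smooth $W$-scheme, a Frobenius $\varphi_Z$ on $Z$, and
liftings $\wt h_i\in\Gamma(Z,M_Z^\gp)$ such that $\varphi_Z^*\wt h_i=\wt h_i^p$.
\end{lem}
\begin{proof}
Let $D_j$ be the components of $D$, and write $\mathrm{div}(h_i)=\sum_ja_{ij}D_j$.
Choose a very ample $\mathscr L$ such that all $\mathscr L(D_j)$ are globally
generated. These bundles embed $X$ in a product $\bP$ of projective spaces, and
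$\O(D_j)$ is the restriction of a line bundle $L_j$ on $\bP$. Let $Z$ be the
$\bP$-scheme classifying sections $v_j$ of $L_j$ and nowhere vanishing sections $w_i$
of $\bigotimes_jL_j^{a_{ij}}$, with the log structure of $\prod_jv_j=0$. Define
$\iota$ by taking for $v_j$ the canonical section of $\O(D_j)$, and
$w_i=h_i^{-1}\prod_jv_j^{a_{ij}}$.

The standard charts of $Z$ are products of affine lines and tori, glued by monomials.
So the $p$-th powers of the coordinates define a Frobenius $\varphi_Z$. The section
$\wt h_i=w_i^{-1}\prod_jv_j^{a_{ij}}$ lifts $h_i$ and is a monomial in every chart.
\end{proof}

\begin{prop}\label{abs}
Let $\xi\in K^M_r(A)_0$, and let $\varphi$ be a Frobenius on $A^\dag$. Then the image
of $\rho(\xi)$ in $H^n(\Omega^\bullet_{A^\dag_K})$ is $[\theta_\varphi(\xi)]$.
\end{prop}
\begin{proof}
Write $\xi$ as a sum of symbols $\{h_0,\ldots,h_n\}$ and apply Lemma \ref{toric} to
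all their entries. Let $\Xi$ be the corresponding sum of the forms
$\dlog\wt h_0\cdots\dlog\wt h_n$ on $Z$. Let $\check C$ denote the total \v Cech
complex for a finite covering of $\wh X$ by sufficiently small affine opens. Put
$\bJ=\varprojlim\bJ_m$ and $\bO=\varprojlim\bO_m$. The transition maps are surjective
on \v Cech cochains, so (S1) holds for $\check C(\bJ)$ and $\check C(\bO)$.

\smallskip
\emph{Step 1: a cocycle for $\rho(\xi)$.}
By (S3), $[\xi]_\syn$ is the class of $(\Xi,0)$. Since $\iota^*\Xi=\dlog\xi=0$, (S1)
gives $\chi\in\check C^n(\bJ)$ with $d\chi=\Xi$. All components of $\chi$ have form
degree less than $r$, so their coefficients lie in $J^{[1]}$, and
\begin{equation}\label{chi}
\iota^*\chi=0 .
\end{equation}
We have $(\Xi,0)-d(\chi,0)=(0,(\varphi_r-1)\chi)$. Putting $g_0=\varphi_Z\circ\iota$,
we conclude that
\begin{equation}\label{step1}
p^r\rho(\xi)=[g_0^*\chi].
\end{equation}

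\smallskip
\emph{Step 2: extension to a neighbourhood of the graph of $g_0$.}
Let $P$ be the $p$-adically completed log PD envelope of the graph of $g_0$ in
$X\times Z$, the second factor being twisted by $F_W$. Denote the projections by
$\pi\colon P\to\wh X$ and $g\colon P\to Z$, and the graph by $s_0\colon\wh X\to P$.
Locally, choose sections $z_j$ of $M_Z$ such that the $\dlog z_j$ form a basis of
$\omega^1_Z$. Then $\O_P$ is the completed divided power polynomial algebra over
$\O_{\wh X}$ in the variables
\[
\zeta_j=g^*z_j/\pi^*g_0^*z_j-1 .
\]
This is the description \cite[(6.5)]{Ka3} of the envelope of the diagonal of $Z$,
pulled back by $g_0$. Integration in the $\zeta_j$ shows that
$\pi^*\colon\check C(\omega^\bullet_{\wh X})\to\check C(\omega^\bullet_P)$ is a
quasi-isomorphism, where $\omega_P^\bullet=\O_P\ot\omega^\bullet_{X\times Z}$. Its
inverse on cohomology is $s_0^*$.

Modulo $p$ and the divided powers of the $\zeta_j$, the map $g$ factors through $X$.
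Hence $g$ factors through the PD envelope of $X$ in $Z$, and we get a cochain
$g^*\chi\in\check C^n(\omega_P^\bullet)$. Since $g_0^*\wt h_i=h_i^p$, the quotient
$\pi^*h_i^p/g^*\wt h_i$ is a unit on $P$ equal to $1$ along $s_0$, so it has a
logarithm. Form \eqref{theta} with
\[
\alpha_i=p\,\pi^*\dlog h_i,\qquad\beta_i=g^*\dlog\wt h_i,\qquad
l_i=\log\big(\pi^*h_i^p/g^*\wt h_i\big),
\]
and sum over the symbols in $\xi$. This gives a global $n$-form $\Theta$ on $P$ with
$s_0^*\Theta=0$. By \eqref{tele}, $d\Theta=p^r\pi^*\dlog\xi-g^*\Xi=-g^*\Xi$. Thus
$\Theta+g^*\chi$ is a cocycle. Its restriction along $s_0$ is $g_0^*\chi$, so
\eqref{step1} gives
\begin{equation}\label{step2}
[\Theta+g^*\chi]=p^r\pi^*\rho(\xi).
\end{equation}

\smallskip
\emph{Step 3: restriction along $\varphi$.}
On $\wh U$, the maps $\iota\circ\varphi$ and $g_0$ agree modulo $p$. So the graph of
$\iota\circ\varphi$ is a second section $s_1\colon\wh U\to P$ of $\pi$. The definition
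of $\Theta$ and \eqref{chi} give
\begin{equation}\label{step3}
s_1^*(\Theta+g^*\chi)=p^r\theta_\varphi(\xi)+\varphi^*\iota^*\chi
=p^r\theta_\varphi(\xi).
\end{equation}
If $n=0$ there are no coboundaries, so \eqref{step2} and \eqref{step3} give the
assertion in $\wh A\supset A^\dag$. Assume $n>0$, so that $p$ is odd. We must check
that $s_1^*$ takes overconvergent values.

Let $\mathrm{Spf}\,R$ be an intersection of members of the covering, on which $D$ has
an equation $b=0$. Let $R_b^\dag\subset R[1/b]^\wedge$ be the weak completion of
$R[1/b]$ over $R$, that is, the ring of sums
\begin{equation}\label{oc}
\sum_{m\geq0}p^ma_m\,b^{-c(m+1)}\qquad(a_m\in R,\ c\in\Z_{\geq0}).
\end{equation}
It contains the image of $A^\dag$, and $p$ lies in its Jacobson radical. Thus
$\iota\circ\varphi$ and $g_0$ are congruent $R_b^\dag$-valued points of the same chart
of $Z$, and $s_1^*\zeta_j=py_j$ with $y_j\in R_b^\dag$. The map $s_1^*$ is $R$-linear
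and is given, in multi-index notation, by
\[
\sum_Ia_I\,\zeta^{[I]}\longmapsto\sum_Ia_I\,\frac{p^{|I|}}{I!}\,y^I .
\]
If the $y_j$ have the form \eqref{oc} with a common $c$, then $y^I$ has the form
$\sum_mp^ma'_mb^{-c(m+|I|)}$. Since $\mathrm{ord}_p(p^{|I|}/I!)\geq|I|/2$, the right
hand side has the form \eqref{oc} with $2c$ in place of $c$.

Therefore $s_1^*$ maps $\check C(\omega^\bullet_P)$ into the \v Cech complex formed
from the $R^\dag_{b,K}\ot\omega_X^\bullet$. This complex computes the rigid cohomology
of $U_k$, and the natural map to it from $\Omega^\bullet_{A^\dag_K}$ is a
quasi-isomorphism by Tate acyclicity \cite[Proposition 1.10]{Ber}. Apply $s_1^*$ to
\eqref{step2}, use \eqref{step3}, and divide by $p^r$.
\end{proof}

\subsection{Proof of Theorem \ref{comp-thm}}
Put $H=H^n_\dR(U_K/S_K)$, and let $\delta\in\wh B_K\ot H$ be the difference of the
images of $\rho(\xi)$ and $[\theta_\varphi(\xi)]$. A closed point $a$ of $S_k$ has a
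Teichm\"uller lifting $\wt a\colon\wh B\to W(k(a))$, which commutes with the Frobenii
\cite[\S1]{Kz}. These maps are jointly injective, since they are so modulo $p$. As $H$
is projective, it suffices to show that $\delta$ vanishes at every $\wt a$.

Let $\Spec A_a$ be the fibre of $U$ at $\wt a$. Both sides of \eqref{qis} are bounded
complexes of flat $B_K$-modules, so \eqref{qis} remains a quasi-isomorphism on this
fibre. All $H^i_\dR(U_K/S_K)$ are projective, so they commute with base change. Hence
the fibre of $H$ at $\wt a$ is $H^n(\Omega^\bullet_{(A_a)^\dag_K})$. Since $\wt a$
commutes with the Frobenii, $\varphi$ induces a Frobenius on $A_a^\dag$, and both
$\rho(\xi)$ and $\theta_\varphi(\xi)$ specialize to the corresponding objects for the
fibre. Proposition \ref{abs} over $W(k(a))$ shows that $\delta$ vanishes at $\wt a$.
This proves Theorem \ref{comp-thm}, and with it Theorem \ref{main}.\qed

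\section{$p$-adic regulators of $K_2$ of elliptic curves}

\subsection{The family and the formula}
Let $p\geq5$ and $k=\ol{\mathbb F}_p$. Put $s=1-t$, $f=x^3+(3x+4s)^2$, and
\[
\ol B=W[t,s^{-1}],\quad\ol A=\ol B[x^{\pm1},y]/(y^2-f),\quad
B=\ol B[t^{-1}],\quad A=\ol A[t^{-1}].
\]
Then $U=\Spec A$ is the complement of three disjoint sections in an elliptic curve $X$
over $S=\Spec B$. Put $\omega=dx/y$, $\eta=x\omega$ and $\xi=\{h_1,h_2\}$, where
\[
h_1=\frac{y-3x-4s}{-8s},\qquad h_2=\frac{y+3x+4s}{8s}.
\]
We have $h_1h_2=-x^3/64s^2$, $1-h_1-h_2=-3x/4s$ and $h_2-h_1=y/4s$. It follows that
$\ol A=W[h_1^{\pm1},h_2^{\pm1},(1-h_1-h_2)^{-1}]$, and that
\begin{equation}\label{hh}
s=\frac{27h_1h_2}{(1-h_1-h_2)^3},\qquad\dlog\xi=3\,\frac{dt}{t-1}\wedge\omega .
\end{equation}

Fix $c\in1+pW$ and let $\sigma(t)=ct^p$. Define $q=t/27+\cdots\in W[[t]]$ by
$q^{-1}+744+\cdots=j(X)=27(1+8t)^3/ts^3$. Put
\[
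F=\frac1{2\sqrt{-3}}\,{}_2F_1\big(\tfrac13,\tfrac23;1;t\big),\quad
\kappa=-3F\frac{dt}{t-1},\quad
\tau=\frac1p\log\frac{q^p}{q^\sigma},\quad\nu=\frac{-1+\sqrt{-3}}2 .
\]

\begin{thm}\label{ell-thm}
We have $\reg^{(\sigma)}(\xi)=\ve_1\omega+\ve_2\eta$ with $\ve_i\in\ol B{}^\dag_K$.
The expansions at $t=0$ are
\[
\ve_1=E_1/F+4s(F+3tF')E_2,\qquad\ve_2=FE_2,
\]
where $E_1,E_2\in K[[t]]$ are determined by
\begin{align*}
dE_1&=\kappa-p^{-1}\kappa^\sigma,&E_1(0)&=0,\\
dE_2&=-E_1\dlog q+p^{-1}\tau\kappa^\sigma,&E_2(0)&=-9\ln_2^{(p)}(-\nu).
\end{align*}
\end{thm}

Following \cite{AM}, we use the basis $\wh\omega=\omega/F$,
$\wh\eta=4s(F+3tF')\omega+F\eta$ over $K[[t]]$. The formulas for $\ve_i$ then say that
$\reg^{(\sigma)}(\xi)=E_1\wh\omega+E_2\wh\eta$. Differentiation with $x$ fixed gives
\begin{align*}
\partial_t\omega&=-\frac{\omega}{3t}-\frac{\eta}{12ts}
+d\Big(\frac{x^2+(9-4s)x+4s}{6tsy}\Big),\\
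\partial_t\eta&=\frac{4\omega+\eta}{3t}-d\Big(\frac{2(x^2+5x+4s)}{3ty}\Big).
\end{align*}
Together with $tsF''+(1-2t)F'=\frac29F$, this yields
\begin{equation}\label{gm}
\nabla\wh\eta=0,\qquad\nabla\wh\omega=-\frac{dt}{12tsF^2}\ot\wh\eta=\dlog q\ot\wh\eta .
\end{equation}
The last equality is the classical identity
$q\,dt/dq=t(1-t)\,{}_2F_1(\frac13,\frac23;1;t)^2$ of Ramanujan's cubic theory
\cite[\S4]{BBG}.

We need two lemmas.

\begin{lem}\label{red}
Let $(R,C)=(\ol B,\ol A)$ or $(B,A)$. The relative differential
$d\colon C^\dag_K\to C^\dag_K\,\omega$ has kernel $R^\dag_K$, and its cokernel is free
over $R^\dag_K$ with basis $\omega,\eta,\omega/x,dx/x$. The same holds without
$\dag$. In particular $U/S$ is as in Setting \ref{set1}.
\end{lem}
\begin{proof}
The complex $C\to C\omega$ is the direct sum of $R[x^{\pm1}]\to R[x^{\pm1}]dx$ and
$R[x^{\pm1}]y\to R[x^{\pm1}]\omega$. Termwise integration handles the first summand.
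For the second,
\[
d(x^my)=\big((m+\tfrac32)x^{m+2}+9(m+1)x^{m+1}+12(2m+1)sx^m+16ms^2x^{m-1}\big)\omega .
\]
So the $d(x^my)$ for $m\in\Z$, together with $\omega/x,\omega,\eta$, form a basis of
$R_K[x^{\pm1}]\omega$. Write $x^N\omega=d(G_Ny)+g_N\omega$ accordingly. The degrees of
$G_N$ and $g_N$ in $x^{\pm1},s^{\pm1}$ are $O(|N|)$.

For $N\geq2$, $G_N$ is a polynomial in $x$. Expand in the parameter $x/y$ at infinity,
where $g_N\omega$ has at most a double pole. The terms of $G_Ny$ of order $\leq-3$
are obtained by integrating $x^N\omega$, which divides integral coefficients by
integers at most $2N$. They determine $G_N$ through a triangular system with unit
diagonal. For $N\leq-2$, $G_N$ involves only negative powers of $x$, and we argue in
the same way with the polar part at $(x,y)=(0,4s)$. Hence $G_N$ and $g_N$ become
integral after multiplication by $p^{\lfloor\log_p2|N|\rfloor}$. Since the degrees grow
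linearly and the exponent logarithmically, the projections onto the two parts of the
basis extend to weak completions.
\end{proof}

By \eqref{hh}, $(h_1,h_2)\mapsto(-h_2/h_1,1/h_1)$ is an automorphism of $U/S$ of order
$3$, and it fixes $\xi$. As $j(X)$ is nonconstant, it is a translation of $X$ which
permutes the three sections cyclically. So its invariants in $H^1(U/S)$ are
$H^1(X/S)$, which is spanned by $\omega$ and $\eta$. Neither $\Phi$ nor
$[\theta_\varphi(\xi)]$ depends on $\varphi$. Hence this span is stable under $\Phi$
and contains $\reg^{(\sigma)}(\xi)$.

\subsection{The nodal fibre}
The fibre $t=0$ has a node at $(x,y)=(-4,0)$. Its normalization is $\Spec N$, where
$N=W[w,(w-w^2)^{-1}]$ and
\[
z=1-2w,\quad x=z^2-1,\quad y=z(z^2+3),\quad h_1=w^3,\quad h_2=(1-w)^3 .
\]
Put $u=(z-\sqrt{-3})/(z+\sqrt{-3})$. The points above the node are $u=0,\infty$, that
is, $w=-\nu,-\nu^{-1}$. On this fibre $\wh\omega=2\dlog u$ and $\wh\eta=dz/\sqrt{-3}$.
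For $G\in N^\dag_K$, put $\langle G\rangle=G|_{u=0}-G|_{u=\infty}$.

Suppose that a form in $\ol A{}^\dag_K\omega$ has class $c_1\wh\omega+c_2\wh\eta$, and
that its restriction to the normalization is $\mu\wh\omega+dG$ with $\mu\in K$. Then
$c_1,c_2\in K[[t]]$ by Lemma \ref{red}, and
\begin{equation}\label{rule}
c_1(0)=\mu,\qquad c_2(0)=\tfrac12\langle G\rangle .
\end{equation}
The first equality follows by taking the residue at $u=0$. The second holds because
$\langle z/\sqrt{-3}\rangle=2$, while $\langle-\rangle$ kills the functions coming
from $\ol A{}^\dag_K$.

\begin{lem}\label{node}
There is a Frobenius $\varphi$ on $\ol A{}^\dag$ over $\sigma$. It satisfies
$\varphi^*\omega\in\ol A{}^\dag\omega$ and induces a Frobenius on $N^\dag$. The latter
preserves the points $u=0,\infty$, we have $\varphi(u)/u^p\in1+pN^\dag$, and
\[
\big\langle\log(\varphi(u)/u^p)\big\rangle=\log(27^{p-1}c)=-p\tau(0).
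\]
\end{lem}
\begin{proof}
At the node, $64t\equiv y^2+3(x+4)^2$ modulo $(x+4,y)^3$. So the completed local ring
of $\ol A$ is $W[[u_1,u_2]]$, where $t=27u_1u_2$ and
\[
u_1\equiv-\frac{y+\sqrt{-3}\,(x+4)}{24\sqrt{-3}},\qquad
u_2\equiv\frac{y-\sqrt{-3}\,(x+4)}{24\sqrt{-3}}\pmod{(x+4,y)^2}.
\]
The constants are chosen so that $u_1=u+O(u^2)$ on the branch $u_2=0$, and
$u_2=u^{-1}+O(u^{-2})$ on the branch $u_1=0$.

Away from the node, $\ol A$ is smooth over $\ol B$. So it is log smooth for the log
structures defined by $t=0$. As it is affine, its $p$-adic completion has a Frobenius
over $\sigma$ \cite[\S3]{Ka3}, and Artin approximation gives one on $\ol A{}^\dag$. The
forms $\varphi(y)\varphi^*\omega=d\varphi(x)$ and
$\varphi(\partial f/\partial x)\varphi^*\omega=2d\varphi(y)$ lie in
$\ol A{}^\dag\omega$. The two multipliers vanish together only in codimension two, as
one sees modulo $p$. Since $\ol A{}^\dag$ is regular,
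$\varphi^*\omega\in\ol A{}^\dag\omega$.

The map $\varphi$ preserves the ideal $(t)$. Modulo $t$ it sends $w$ to the cube root
of $\varphi(h_1)$ congruent to $w^p$, which lies in $N^\dag$. Finally
$\varphi(u_1)\varphi(u_2)=27^{p-1}c\,u_1^pu_2^p$. By unique factorization and reduction
modulo $p$, we get $\varphi(u_i)=e_iu_i^p$ with units $e_i$ such that
$e_1e_2=27^{p-1}c$. Hence $\varphi(u)/u^p$ is regular at $u=0$ and $u=\infty$, with
values $e_1(0)$ and $e_2(0)^{-1}$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell-thm}]
Take $\varphi$ as in Lemma \ref{node}. The forms $\varphi^*\omega$, $\varphi^*\eta$ and
$\theta_\varphi(h_1,h_2)$ lie in $\ol A{}^\dag\omega$. By Lemma \ref{red}, their
coordinates in the basis $\omega,\eta$ lie in $\ol B{}^\dag_K\subset K[[t]]$. In
particular $\ve_i\in\ol B{}^\dag_K$.

By \eqref{gm}, the horizontal sections over $K[[t]]$ are the constant multiples of
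$\wh\eta$. So $\varphi^*\wh\eta=c_0\wh\eta$ with $c_0\in K$. Write
$\varphi^*\wh\omega=c_1\wh\omega+c_2\wh\eta$. Horizontality of $\varphi^*$ gives
\[
dc_1=0,\qquad c_1\dlog q+dc_2=c_0\dlog q^\sigma ,
\]
and taking residues gives $c_1=pc_0$. On the nodal fibre,
$\varphi^*\wh\omega=p\wh\omega+2\,d(\log(\varphi(u)/u^p))$. By \eqref{rule} and Lemma
\ref{node}, $c_1=p$ and $c_2(0)=-p\tau(0)$. Therefore
\[
\varphi^*\wh\omega=p(\wh\omega-\tau\wh\eta).
\]

Now write $\reg^{(\sigma)}(\xi)=-[\theta_\varphi(\xi)]=E_1\wh\omega+E_2\wh\eta$ with
$E_i\in K[[t]]$. By \eqref{hh}, $-[\dlog\xi]=\kappa\ot\wh\omega$. So \eqref{ode} reads
\[
dE_1\ot\wh\omega+(E_1\dlog q+dE_2)\ot\wh\eta
=\kappa\ot\wh\omega-p^{-1}\kappa^\sigma\ot(\wh\omega-\tau\wh\eta).
\]
These are the two differential equations, and the residue of the second gives
$E_1(0)=0$.

On the nodal fibre, \eqref{st} gives
\[
\theta_\varphi(h_1,h_2)=9\,\theta_\varphi(w,1-w)
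=9\,d\Big(\ln_2^{(p)}(w)+(\varphi(w)-w^p)g\Big).
\]
The function $\varphi(w)-w^p$ vanishes at $u=0,\infty$, because $\varphi$ preserves
these points and $w$ is a sixth root of unity there. Moreover
$\ln_2^{(p)}(w^{-1})=-\ln_2^{(p)}(w)$. To see this, substitute $i\mapsto p^m-i$ in
\[
\ln_2^{(p)}(w)\equiv\frac1{1-w^{p^m}}\sum_{0<i<p^m,\ p\nmid i}\frac{w^i}{i^2}\pmod{p^m}.
\]
So \eqref{rule} gives
$E_2(0)=-\frac92\langle\ln_2^{(p)}(w)\rangle=-9\ln_2^{(p)}(-\nu)$.
\end{proof}

Let $a\in W$ with $a\not\equiv0,1\bmod p$, and let $U_a\subset X_a$ be the fibres at
$t=a$. The tame symbol of $\xi$ is trivial at $(0,4s)$, where $h_2=1$, and by symmetry
at the other two sections. So $\xi|_{U_a}$ comes from an element
$\xi_a\in K_2(X_a)^{(2)}$. Let
\[
\reg_\syn\colon K_2(X_a)^{(2)}\lra H^2_\syn(X_a,\Q_p(2))\cong H^1_\dR(X_{a,K}/K)
\]
be Besser's regulator \cite{Be}. As in \cite{AM}, it is normalized to be
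multiplicative, and the isomorphism identifies $(0,\beta)$ with $\beta$.

\begin{cor}\label{ell-cor}
For $c=F_W(a)a^{-p}$ we have $\reg_\syn(\xi_a)=-\ve_1(a)\omega-\ve_2(a)\eta$. This is
also the class $\rho(\xi|_{U_a})$ of the log syntomic symbol.
\end{cor}
\begin{proof}
For this $c$, evaluation at $t=a$ commutes with the Frobenii. By Theorem
\ref{ell-thm}, the right hand side is therefore $[\theta_\varphi(\xi|_{U_a})]$, which
equals $\rho(\xi|_{U_a})$ by Proposition \ref{abs}. On $U_a$, Besser's regulator of a
unit $h_i$ is the cocycle $(\alpha_i,l_i)$ \cite[Proposition 10.3]{Be}, and the product
\cite[Definition 6.5]{Be} of these two cocycles has the class of
$(0,\theta_\varphi(h_1,h_2))$. Since $H^1_\dR(X_{a,K})\to H^1_\dR(U_{a,K})$ is
injective, the assertion follows.
\end{proof}

\end{document}
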